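\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\wk}{\mathrm{wk}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[Compositions of rough singular integrals]{A short proof of the weighted bounds for compositions of rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Lai and Xue proved a mixed $A_p$--$A_\infty$ bound and a weighted $L\log L$ endpoint estimate for the composition of two rough homogeneous singular integrals. We give a short proof of both results. The composition is a multiple of the identity plus one rough singular integral with exponentially integrable angular part, and truncating this angular part reduces the problem to known estimates for a single operator. The proof yields a smaller weighted bound, and weak type $(1,1)$ in place of $L\log L$.
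\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the composition of two rough singular integral operators on weighted spaces. For a function $\Omega$ that is homogeneous of degree zero and has mean value zero on $\Sph$, Calder\'on and Zygmund \cite{cz1,cz2} studied the operator
\[
T_{\Omega}f(x)={\rm p.\,v.}\int_{\R}\frac{\Omega(x-y)}{|x-y|^d}f(y)\,dy .
\]
In \cite{cz3} they showed that the operators $cI+T_\Omega$ with $\Omega\in L^q(\Sph)$, $1<q<\infty$, form an algebra. We are concerned with quantitative estimates for $T_{\Omega_1}T_{\Omega_2}$ when $\Omega_1,\Omega_2\in L^\infty(\Sph)$. For $w\in A_p(\R)$ put $\sigma=w^{-1/(p-1)}$ and
\[
\{w\}_p=[w]_{A_p}^{1/p}\big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\big);
\]
the weight constants are recalled in Section 2. Two theorems of Hu, Lai and Xue \cite{hlx} are our point of departure.
\begin{enumerate}[\quad (i).]
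\item Improving on \cite{hrt}, Li, P\'erez, Rivera-R\'ios and Roncal \cite{lpr} bounded the norm of one operator $T_\Omega$, $\Omega\in L^\infty(\Sph)$, on $L^p(w)$ by a multiple of $\{w\}_p\min\{[w]_{A_\infty},[\sigma]_{A_\infty}\}$. According to \cite{hlx}, a composition costs less than the square of this quantity:
\begin{equation}\label{eq:hlx1}
\|T_{\Omega_1}T_{\Omega_2}\|_{L^p(w)\to L^p(w)}\lesssim \{w\}_p\big([w]_{A_\infty}+[\sigma]_{A_\infty}\big)\min\{[w]_{A_\infty},[\sigma]_{A_\infty}\}.
\end{equation}
\item Seeger \cite{se} proved that $T_\Omega$ is of weak type $(1,1)$. For the composition, \cite{hlx} gives, for $w\in A_1(\R)$ and $\lambda>0$,
\begin{equation}\label{eq:hlx2}
\begin{split}
&w(\{|T_{\Omega_1}T_{\Omega_2}f|>\lambda\})\\
&\quad\lesssim [w]_{A_1}[w]_{A_\infty}^2\log(\e+[w]_{A_\infty})\int_{\R}\frac{|f|}{\lambda}\log\Big(\e+\frac{|f|}{\lambda}\Big)w\,dx .
\end{split}
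\end{equation}
\end{enumerate}

We prove both estimates in the following stronger form.

\begin{theorem}\label{thm:strong}
Suppose that $\Omega_1,\Omega_2$ have mean value zero and $\|\Omega_i\|_{L^\infty(\Sph)}\le1$. If $p\in(1,\infty)$ and $w\in A_p(\R)$, then
\[
\|T_{\Omega_1}T_{\Omega_2}f\|_{L^p(w)}\lesssim_{p}\{w\}_p\,\min\{[w]_{A_\infty},[\sigma]_{A_\infty}\}^2\,\|f\|_{L^p(w)}.
\]
\end{theorem}

\begin{remark}
The minimum is smaller than the sum, so Theorem \ref{thm:strong} contains \eqref{eq:hlx1}. We do not know whether the bound is sharp.
\end{remark}

\begin{theorem}\label{thm:weak}
Let $\Omega_1,\Omega_2$ be as in Theorem \ref{thm:strong}. If $w\in A_\infty(\R)$ and $\lambda>0$, then
\[
w(\{|T_{\Omega_1}T_{\Omega_2}f|>\lambda\})\lesssim [w]_{A_\infty}^2\log(\e+[w]_{A_\infty})\int_{\R}\frac{|f|}{\lambda}\,Mw\,dx .
\]
\end{theorem}

\begin{remark}
For $w\in A_1(\R)$ we have $Mw\le[w]_{A_1}w$, so \eqref{eq:hlx2} holds even without the factor $\log(\e+|f|/\lambda)$. In particular $T_{\Omega_1}T_{\Omega_2}$ is of weak type $(1,1)$, which in the unweighted case already follows by combining \cite{cz3} with \cite{se}. Remark 1.4 in the arXiv version of \cite{hlx} asserts the contrary, on the basis of a theorem of Phong and Stein \cite{phst}. That theorem concerns two operators with \emph{different} homogeneities and does not apply here.
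\end{remark}

Weighted bounds for compositions of smooth singular integrals can be found in \cite{bb,hu}, and the rough case is carried over to rearrangement invariant spaces in \cite{tx}. The proof in \cite{hlx} keeps the two factors apart. It requires an endpoint theorem for compositions, a grand maximal operator built from both factors, a stopping time construction producing two different sparse forms, and a weighted theory of sparse forms with Orlicz averages.

We avoid these steps by multiplying the two operators first. A one-line identity for their symbols shows that
\[
T_{\Omega_1}T_{\Omega_2}=cI+T_\Omega,\qquad \|\Omega\|_{L^q(\Sph)}\lesssim q\quad(q\ge4).
\]
This is the theorem of \cite{cz3} with the growth in $q$ recorded. Consequently, for each $\varepsilon\in(0,1)$, the function $\Omega$ is bounded by $C\log(\e/\varepsilon)$ up to an error of $L^2$ norm $C\varepsilon$. Lerner's theorem \cite{ler} handles the bounded part and Seeger's theorem handles the error. The outcome is one ordinary $(L^1,L^r)$ sparse bound with constant $(r')^2$, from which both theorems follow. The two deep results that we quote, those of Seeger and Lerner, concern a single operator and are also used in \cite{hlx}. Unlike the abstract theorems of \cite{hlx}, our argument depends on the convolution structure.

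Several of the devices below are borrowed. Splitting a kernel into a good and a small part depending on $\varepsilon$ is how Lerner proves his theorem, although his good part is smooth rather than bounded. Truncations of $\Omega$ by size occur in \cite{se,ccdo}. The passage from sparse bounds to weighted bounds follows the ideas of \cite{lop,hp,dlr,fn,lpr}; see \cite{cl} for a recent instance.

Section 2 fixes notation and states the quoted results. Section 3 contains an elementary endpoint estimate for sparse forms. In Section 4 we decompose the composite operator, and in Section 5 we prove the two theorems.

\section{Preliminaries}

Throughout, $d\ge2$. The constant implicit in $\lesssim$ depends only on $d$, and that in $\lesssim_p$ only on $d$ and $p$. Functions on $\Sph$ are extended to be homogeneous of degree zero, and $\|\Omega\|_q$ is the norm in $L^q(\Sph)$. We abbreviate $\|U\|_{L^1\to L^{1,\infty}}$ to $\|U\|_{\wk}$. As usual, the theorems are proved for bounded $f$ with compact support and extend by density.

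For a cube $Q$, a weight $w$ and $s\ge 1$, write $w(Q)=\int_Qw$ and
\[
\langle f\rangle_{Q,s}=\Big(\frac1{|Q|}\int_Q|f|^s\Big)^{1/s},\qquad
\langle f\rangle^w_{Q,s}=\Big(\frac1{w(Q)}\int_Q|f|^sw\Big)^{1/s}.
\]
We put $\langle f\rangle_Q=\langle f\rangle_{Q,1}$ and $Mf(x)=\sup_{Q\ni x}\langle f\rangle_Q$. The weight constants are $[w]_{A_1}=\|Mw/w\|_{L^\infty}$ and
\[
[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1},\qquad
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q)\ge1 .
\]
By a \emph{sparse family} we mean a finite family $\mathcal S$ of cubes from one dyadic grid for which there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$. We shall work with the form
\[
\mathcal A^w_{\mathcal S,s}(f,g)=\sum_{Q\in\mathcal S}\langle f\rangle_Q\langle g\rangle^w_{Q,s}\,w(Q).
\]

Let $h^*$ be the non-increasing rearrangement of $h$, and recall that $(h_1+h_2)^*(t)\le h_1^*(t/2)+h_2^*(t/2)$. For a linear operator $U$, $\varepsilon\in(0,1)$ and $q\in[1,\infty)$, Lerner \cite{ler} introduced the maximal operators
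\begin{align*}
M_{U,\varepsilon}f(x)&=\sup_{Q\ni x}\big(\chi_QU(f\chi_{\R\setminus3Q})\big)^*(\varepsilon|Q|),\\
\mathscr M_{U,q}f(x)&=\sup_{Q\ni x}\big\langle U(f\chi_{\R\setminus3Q})\big\rangle_{Q,q}.
\end{align*}
Neither changes when a multiple of the identity is added to $U$.

\begin{lemma}[see \cite{cz2,se}]\label{lem:seeger}
If $\Omega\in L^2(\Sph)$ has mean value zero, then
\[
\|T_\Omega\|_{L^2\to L^2}+\|T_\Omega\|_{\wk}\lesssim\|\Omega\|_2,\qquad
\|T_\Omega\|_{L^q\to L^q}\lesssim q\|\Omega\|_2\quad(4\le q<\infty).
\]
\end{lemma}

The last bound follows from the first two by Marcinkiewicz interpolation and duality. The linear dependence on $\|\Omega\|_2$ in Seeger's theorem is automatic by Baire's theorem, since the $L^2$ bound shows that the sets $\{\Omega:\|T_\Omega\|_{\wk}\le N\}$ are closed.

\begin{lemma}[see \cite{ler}]\label{lem:lerner}
Let $\varepsilon\in(0,1)$.
\begin{itemize}
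\item[\rm(i)] If $\Omega\in L^\infty(\Sph)$ has mean value zero, then $\|M_{T_\Omega,\varepsilon}\|_{\wk}\lesssim\|\Omega\|_\infty\log(\e/\varepsilon)$.
\item[\rm(ii)] Every linear operator $U$ satisfies $\|M_{U,\varepsilon}\|_{\wk}\lesssim\varepsilon^{-1}\|U\|_{\wk}$.
\end{itemize}
\end{lemma}

Part (i) is \cite[Theorem 1.1]{ler}. Part (ii), noted in the introduction of that paper, is elementary. Indeed, writing $U(f\chi_{\R\setminus3Q})=Uf-U(f\chi_{3Q})$ gives
\[
\{M_{U,\varepsilon}f>2t\}\subset\{M\chi_{\{|Uf|>t\}}>\varepsilon/2\}\cup\{2\cdot3^d\varepsilon^{-1}\|U\|_{\wk}Mf>t\},
\]
and $M$ is of weak type $(1,1)$.

\begin{lemma}[see {\cite[Corollary 3.2]{ler}}]\label{lem:sparse}
Let $U$ be linear and $r\in(1,\infty)$. For compactly supported $f\in L^\infty$ and $g\in L^r$ there is a sparse family $\mathcal S$ such that
\[
\Big|\int_{\R}g\,Uf\Big|\lesssim\big(\|U\|_{\wk}+\|\mathscr M_{U,r'}\|_{\wk}\big)\sum_{Q\in\mathcal S}\langle f\rangle_Q\langle g\rangle_{Q,r}|Q| .
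\]
\end{lemma}

In \cite{ler} the cubes are not dyadic and $|E_Q|\ge|Q|/(2\cdot3^d)$. The usual reduction gives the version above: enlarge each cube to a comparable cube from one of $3^d$ dyadic grids, split the result into $C_d$ families with $|E_Q|\ge |Q|/2$ (see \cite[Section 6]{ln}), and keep a large finite part of the family with the largest sum.

\begin{lemma}[see \cite{hp}]\label{lem:rh}
There is a dimensional constant $\tau_d$ such that, for $w\in A_\infty(\R)$ and $t=1+1/(\tau_d[w]_{A_\infty})$, every cube satisfies $\langle w\rangle_{Q,t}\le2\langle w\rangle_Q$.
\end{lemma}

\begin{lemma}[see \cite{hl} or {\cite[Theorem 1.1]{hli}}]\label{lem:ap}
If $\mathcal S$ is sparse, $p\in(1,\infty)$ and $w\in A_p(\R)$, then
\[
\Big\|\sum_{Q\in\mathcal S}\langle f\rangle_Q\chi_Q\Big\|_{L^p(w)}\lesssim_p\{w\}_p\|f\|_{L^p(w)}.
\]
\end{lemma}

\section{An endpoint estimate for sparse forms}

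The following lemma is all that we need at the endpoint $p=1$.

\begin{lemma}\label{lem:end}
Let $\mathcal S$ be sparse, $w\in A_\infty(\R)$ and $4\le p'<\infty$. For every measurable set $G\subset\{Mf\le1\}$,
\[
\mathcal A^w_{\mathcal S,2}(f,\chi_G)\le\Big(2p'\int_{\R}|f|\,Mw\Big)^{1/p}\big(4[w]_{A_\infty}w(G)\big)^{1/p'}.
\]
\end{lemma}

\begin{proof}
We may discard the cubes that do not meet $G$. Then the numbers $a_Q=\langle f\rangle_Q$ and $b_Q=w(G\cap Q)/w(Q)$ lie in $[0,1]$. We claim that for $\alpha>0$,
\begin{equation}\label{eq:levels}
\sum_{a_Q>\alpha}w(Q)\le\frac2\alpha\int_{\R}|f|\,Mw,\qquad
\sum_{b_Q>\alpha}w(Q)\le\frac2\alpha[w]_{A_\infty}w(G).
\end{equation}

Given $t>0$, let $R$ run over the maximal cubes of $\mathcal S$ with $a_R>\alpha$ and $\langle w\rangle_R>t$. They are disjoint and lie in $\{Mw>t\}$, so by sparseness
\[
\sum_{a_Q>\alpha,\ \langle w\rangle_Q>t}|Q|\le2\sum_R|R|\le\frac2\alpha\int_{\{Mw>t\}}|f| .
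\]
Integration in $t$ gives the first inequality in \eqref{eq:levels}. For the second, every $R\in\mathcal S$ satisfies
\[
\sum_{Q\subset R}w(Q)\le2\sum_{Q\subset R}\langle w\rangle_Q|E_Q|\le2\int_RM(w\chi_R)\le2[w]_{A_\infty}w(R).
\]
Sum this over the maximal cubes with $b_R>\alpha$, for which $\sum_Rw(R)\le w(G)/\alpha$.

Now multiply the inequalities \eqref{eq:levels} by $p\alpha^{p-1}$ and $2\alpha$ respectively, and integrate over $0<\alpha<1$. We get
\[
\sum_Qa_Q^pw(Q)\le2p'\int_{\R}|f|\,Mw,\qquad\sum_Qb_Q^2w(Q)\le4[w]_{A_\infty}w(G).
\]
Since $\mathcal A^w_{\mathcal S,2}(f,\chi_G)=\sum_Qa_Qb_Q^{1/2}w(Q)$ and $b_Q^{p'/2}\le b_Q^2$, H\"older's inequality finishes the proof.
\end{proof}

\section{Decomposition of the composite operator}

From now on $T=T_{\Omega_1}T_{\Omega_2}$, with $\Omega_1,\Omega_2$ as in Theorem \ref{thm:strong}. We first compute the kernel of $T$.

\begin{lemma}\label{lem:kernel}
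There are a constant $c$ with $|c|\lesssim1$ and a function $\Omega$ of mean value zero such that $T=cI+T_\Omega$ on $L^2(\R)$ and
\begin{equation}\label{eq:growth}
\|\Omega\|_q\le C_0\,q\qquad(4\le q<\infty),
\end{equation}
where $C_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $K_i={\rm p.\,v.}\,\Omega_i(x)/|x|^d$ and $m_i=\widehat{K_i}$. The functions $m_i$ are homogeneous of degree zero, and $|m_i|\lesssim1$ by Lemma \ref{lem:seeger}. Thus $T$ is convolution with the distribution $K=(m_1m_2)^\vee$, which is homogeneous of degree $-d$.

Put $k_i(x)=\Omega_i(x)|x|^{-d}\chi_{\{|x|>1/2\}}(x)$, so that $\|k_i\|_{L^q}\lesssim1$ for $2\le q\le\infty$. We use the identity
\[
m_1m_2=m_1\widehat{k_2}+m_2\widehat{k_1}-\widehat{k_1}\,\widehat{k_2}+(m_1-\widehat{k_1})(m_2-\widehat{k_2}).
\]
The distributions $K_i-k_i$ are supported in $\{|x|\le1/2\}$, so the last term is the Fourier transform of a distribution supported in $\{|x|\le1\}$. Therefore
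\[
K=T_{\Omega_1}k_2+T_{\Omega_2}k_1-k_1*k_2\qquad\text{on }\{|x|>1\}.
\]
The first two terms have $L^q$ norm $\lesssim q$ by Lemma \ref{lem:seeger}, and $|k_1*k_2|\le\|k_1\|_{L^2}\|k_2\|_{L^2}\lesssim1$. Hence $K$ is a function on $\{|x|>1\}$, with $\|K\|_{L^q(\{1<|x|<2\})}\lesssim q$. By homogeneity $K=\Omega(x)/|x|^d$ away from the origin, for some $\Omega$ homogeneous of degree zero, and polar coordinates give \eqref{eq:growth}.

Take a radial $\varphi\in C_c^\infty(\R)$ equal to $1$ near the origin. Again by homogeneity,
\[
0=\langle K,\varphi(\cdot/2)-\varphi\rangle=\log2\int_{\Sph}\Omega ,
\]
so $\Omega$ has mean value zero. Finally, $K-{\rm p.\,v.}\,\Omega(x)/|x|^d$ is supported at the origin, so its Fourier transform is a polynomial. By Lemma \ref{lem:seeger} and \eqref{eq:growth}, this polynomial is bounded by a dimensional constant. It is thus a constant $c$ with $|c|\lesssim1$.
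\end{proof}

Lemmas \ref{lem:kernel} and \ref{lem:seeger} show that $T$ extends to $L^1(\R)$ with
\begin{equation}\label{eq:wk}
\|T\|_{\wk}\lesssim1 .
\end{equation}
The next theorem is the main step.

\begin{theorem}\label{thm:grand}
For $\varepsilon\in(0,1)$ and $q\in[1,\infty)$,
\[
\|M_{T,\varepsilon}\|_{\wk}\lesssim\log^2(\e/\varepsilon),\qquad\|\mathscr M_{T,q}\|_{\wk}\lesssim q^2 .
\]
\end{theorem}

\begin{proof}
Let $\Omega$ be given by Lemma \ref{lem:kernel}. Put $u=4\log(\e/\varepsilon)\ge4$, $L=\e C_0u$ and $\Theta=\Omega\chi_{\{|\Omega|>L\}}$. By \eqref{eq:growth},
\[
\|\Theta\|_2^2\le L^{2-u}\|\Omega\|_u^u\le L^2\e^{-u}\lesssim \e^{-u/2}\le\varepsilon^2 .
\]
Let $\Omega''$ be $\Theta$ minus its mean value, and let $\Omega'=\Omega-\Omega''$. Both functions have mean value zero, and
\[
\|\Omega'\|_\infty\lesssim\log(\e/\varepsilon),\qquad\|\Omega''\|_2\lesssim\varepsilon .
\]
Since $T=cI+T_{\Omega'}+T_{\Omega''}$, we have
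\[
M_{T,\varepsilon}f\le M_{T_{\Omega'},\varepsilon/2}f+M_{T_{\Omega''},\varepsilon/2}f .
\]
Apply Lemma \ref{lem:lerner}(i) to the first term, and Lemmas \ref{lem:lerner}(ii) and \ref{lem:seeger} to the second. This gives
\[
\|M_{T,\varepsilon}\|_{\wk}\lesssim\|\Omega'\|_\infty\log(2\e/\varepsilon)+\varepsilon^{-1}\|\Omega''\|_2\lesssim\log^2(\e/\varepsilon).
\]

The second bound follows from the first as in \cite[Lemma 3.3]{ler}. That lemma is stated only for powers of the logarithm up to one, so we give the argument. If $h$ is supported in $Q$, then
\[
\langle h\rangle_{Q,q}^q=\int_0^1h^*(\varepsilon|Q|)^q\,d\varepsilon\le\sum_{k\ge1}\e^{(1-k)q}\,h^*(\e^{-kq}|Q|)^q .
\]
Hence $\mathscr M_{T,q}f\le\sum_{k\ge1}\e^{1-k}M_{T,\e^{-kq}}f$. Where this sum exceeds $\lambda$, its $k$-th term exceeds $2^{-k}\lambda$ for some $k$. Therefore
\[
|\{\mathscr M_{T,q}f>\lambda\}|\lesssim\sum_{k\ge1}(2/\e)^k(1+kq)^2\,\frac{\|f\|_{L^1}}{\lambda}\lesssim q^2\,\frac{\|f\|_{L^1}}{\lambda}.\qedhere
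\]
\end{proof}

\section{Proof of the theorems}

Both theorems rest on the following consequence of Theorem \ref{thm:grand}.

\begin{corollary}\label{cor:sparse}
Let $w\in A_\infty(\R)$ and $s\in(1,\infty)$. For bounded functions $f,g$ with compact support there is a sparse family $\mathcal S$ such that
\[
\Big|\int_{\R}(Tf)\,g\,w\Big|\lesssim\big(s'[w]_{A_\infty}\big)^2\,\mathcal A^w_{\mathcal S,s}(f,g).
\]
\end{corollary}

\begin{proof}
Let $t$ be as in Lemma \ref{lem:rh} and define $r$ by $r'=s't'$. Then $r'\lesssim s'[w]_{A_\infty}$ and $\frac1r=\frac1s+\frac1{s't}$. Writing $gw=(gw^{1/s})\,w^{1/s'}$, we obtain from H\"older's inequality and Lemma \ref{lem:rh} that
\[
\langle gw\rangle_{Q,r}\,|Q|\le\big\langle|g|^sw\big\rangle_Q^{1/s}\langle w\rangle_{Q,t}^{1/s'}\,|Q|\le2\langle g\rangle^w_{Q,s}\,w(Q).
\]
Now apply Lemma \ref{lem:sparse} to $T$, $f$ and $gw$. By \eqref{eq:wk} and Theorem \ref{thm:grand}, the constant there is $\lesssim(r')^2$.
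\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $s=(1+p')/2$, so that $1<s<p'$. For a sparse family $\mathcal S$, let $g_{\mathcal S}=\sup_{Q\in\mathcal S}\langle g\rangle^w_{Q,s}\chi_Q$. The dyadic maximal theorem for the measure $w\,dx$, applied to $|g|^s$ with exponent $p'/s$, gives $\|g_{\mathcal S}\|_{L^{p'}(w)}\lesssim_p\|g\|_{L^{p'}(w)}$, uniformly in $w$. Thus, by H\"older's inequality and Lemma \ref{lem:ap},
\[
\mathcal A^w_{\mathcal S,s}(f,g)\le\int_{\R}\Big(\sum_{Q\in\mathcal S}\langle f\rangle_Q\chi_Q\Big)g_{\mathcal S}\,w\lesssim_p\{w\}_p\|f\|_{L^p(w)}\|g\|_{L^{p'}(w)}.
\]
Corollary \ref{cor:sparse} and duality now yield
\begin{equation}\label{eq:half}
\|T\|_{L^p(w)\to L^p(w)}\lesssim_p\{w\}_p[w]_{A_\infty}^2 .
\end{equation}
The transpose $T^t$ is a composition of the same kind, with $\Omega_i(-x)$ in place of $\Omega_i(x)$. Moreover $\{\sigma\}_{p'}=\{w\}_p$, because $[\sigma]_{A_{p'}}^{1/p'}=[w]_{A_p}^{1/p}$. Applying \eqref{eq:half} to $T^t$, $p'$ and $\sigma$, we get
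\[
\|T\|_{L^p(w)\to L^p(w)}=\|T^t\|_{L^{p'}(\sigma)\to L^{p'}(\sigma)}\lesssim_p\{w\}_p[\sigma]_{A_\infty}^2 .
\]
The smaller of the two bounds is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
We may assume that $\lambda=1$. The Fefferman--Stein inequality \cite{fs} states that $w(\{Mf>1\})\lesssim\int|f|\,Mw$. It therefore suffices to estimate $w(G)$ for a bounded measurable set $G\subset\{|Tf|>1,\ Mf\le1\}$.

Define $p$ by $p'=4\log(\e+[w]_{A_\infty})$. Corollary \ref{cor:sparse} with $s=2$ and $g=\chi_G\overline{Tf}/|Tf|$, followed by Lemma \ref{lem:end}, gives
\[
w(G)\le\int_G|Tf|\,w\lesssim[w]_{A_\infty}^2\Big(p'\int_{\R}|f|\,Mw\Big)^{1/p}\big([w]_{A_\infty}w(G)\big)^{1/p'}.
\]
Since $w(G)<\infty$ and $p\le4/3$, it follows that
\[
w(G)\lesssim[w]_{A_\infty}^{2+3(p-1)}\,p'\int_{\R}|f|\,Mw .
\]
Finally $3(p-1)=3/(p'-1)\le1/\log(\e+[w]_{A_\infty})$, so $[w]_{A_\infty}^{3(p-1)}\le\e$. This completes the proof.
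\end{proof}

\end{document}
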